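\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}^{n-1}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Sharp interface limits of Dirichlet to Neumann energies]{Sharp interface limits of Dirichlet to Neumann energies with arbitrary density and depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
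We determine all the sharp interface $\Gamma$-limits of a double-well energy driven by the Dirichlet to Neumann operator of a stratified sea, when the density and the depth vary in an arbitrary way. Every nontrivial limit is the sum of a classical and a nonlocal perimeter. We give necessary and sufficient conditions for convergence and for compactness, and an integral test which decides whether a fixed density produces a local limit.

This extends a theorem of Miraglio and Valdinoci on power densities. The convergence criterion holds for every sequence of symmetric L\'evy symbols, with no scaling, isotropy or nondegeneracy assumption.
\end{abstract}

\maketitle

\section{Introduction}

The kinetic energy of a layer of fluid, seen as a function of the velocity potential on its surface, is a nonlocal quadratic form. Miraglio and Valdinoci~\cite{MV} coupled this form with a double-well potential and computed the sharp interface limit for a sea of unit depth and density $y^a$, where $y$ is the distance from the surface. They found the classical perimeter for $a\in(-1,0]$ and a nonlocal functional for $a\in(0,1)$.

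In the local regime their proof rests on a comparison with the fractional Laplacian, and is therefore tied to power laws. Here we solve the problem for all densities and depths, which may also change along the sequence. Our first result is a criterion for $\Gamma$-convergence, with a formula for the limit, for general translation invariant interactions. A second group of results concerns water waves. It shows in particular that the alternative between local and nonlocal limits persists for each fixed sea, while for varying seas the two behaviors can coexist.
\medskip

Let us describe the setting. By a \emph{sea} we mean a depth $d\in(0,+\infty)$ together with a density $\rho>0$ such that $\rho,1/\rho\in L^1(0,d)$. For $u\in L^2(\R^n)$, $n\geq1$, we set
\[
\E_\rho(u):=\min\Big\{\int_{\R^n\times(0,d)}\rho(y)|\nabla v|^2\,dx\,dy\ :\ v(\cdot,0)=u\Big\}.
\]
This is the form of the Dirichlet to Neumann operator of $\operatorname{div}(\rho\nabla v)=0$, with the Neumann condition at the bottom. Its Fourier symbol is
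\begin{equation}\label{psi}
S_\rho(\xi):=\psi_\rho(|\xi|^2),\qquad
\psi_\rho(\tau):=\min_{\phi(0)=1}\int_0^d\rho\,\big(|\phi'|^2+\tau\phi^2\big)\,dy .
\end{equation}
As we recall in Section~\ref{sec_symbol}, $S_\rho$ is a \emph{L\'evy symbol}, that is, a function of the form
\[
S(\xi)=\kappa+A\xi\cdot\xi+\int\big(1-\cos(h\cdot\xi)\big)\,d\nu(h).
\]
Here $\kappa\geq0$, $A$ is a nonnegative symmetric matrix, and $\nu$ is an even nonnegative measure on $\R^n\setminus\{0\}$ with $\int\min\{1,|h|^2\}\,d\nu<+\infty$. We call $(\kappa,A,\nu)$ the \emph{data} of $S$. With $\widehat u(\xi):=\int\exp(-ix\cdot\xi)u(x)\,dx$ and $\Delta_hu:=u(\cdot+h)-u$, the energy of $S$ is
\[
\E_S(u):=\frac1{(2\pi)^n}\int_{\R^n}S|\widehat u|^2\,d\xi
=\kappa\|u\|_2^2+\int_{\R^n}A\nabla u\cdot\nabla u\,dx+\frac12\int\|\Delta_hu\|_2^2\,d\nu(h).
\]

On the potential we only assume that
\[
W\in C([0,1]),\qquad W(0)=W(1)=0,\qquad W>0\ \text{ in }(0,1).
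\]
We work in $X:=\{u\in L^1(\R^n):0\leq u\leq1\}$ with the $L^1$ distance. Given L\'evy symbols $S_j$ and positive numbers $\lambda_j\to+\infty$, we study
\begin{equation}\label{Fj}
\F_j(u):=\E_{S_j}(u)+\lambda_j\int_{\R^n}W(u)\,dx .
\end{equation}
Any rescaling of the interaction can be absorbed in $S_j$. The limit functionals below are written for $u=\chi_E$ and are understood to be $+\infty$ on the rest of $X$. We call a functional \emph{nontrivial} if it is finite at some $u\neq0$.

Two more definitions are needed. A \emph{profile} is a nondecreasing function $\gamma:\R\to[0,1]$ with limits $0$ and $1$ at $-\infty$ and $+\infty$. For $e\in\R^n$, the cost of a flat interface is
\begin{equation}\label{m}
\begin{split}
m(S,\lambda;e)&:=\inf_{\gamma\ \text{profile}}\Big\{\frac1{2\pi}\int_\R\frac{S(ke)}{k^2}\,|\widehat{\gamma'}(k)|^2\,dk+\lambda\int_\R W(\gamma)\,dx\Big\},\\
m(S,\infty;e)&:=\frac1{2\pi}\int_\R\frac{S(ke)}{k^2}\,dk .
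\end{split}
\end{equation}
These quantities may be infinite because of interactions at large distance. To damp them, we let $S^\sharp$ be the symbol with data $(0,A,\exp(-|h|^2/2)\,\nu)$. Equivalently,
\begin{equation}\label{sharp}
S^\sharp(\xi)=(2\pi)^{-n/2}\int_{\R^n}\big(S(\xi+z)-S(z)\big)\exp(-|z|^2/2)\,dz .
\end{equation}
Finally, for a seminorm $\sigma$ on $\R^n$ we set
\[
P_\sigma(u):=\sup\Big\{\int_{\R^n}u\operatorname{div}\zeta\,dx:\ \zeta\in C^1_c(\R^n;\R^n),\ \zeta(x)\cdot e\leq\sigma(e)\text{ for all }x,e\Big\}.
\]
Thus $P_\sigma(u)=\int\sigma(\nabla u)\,dx$ for $u\in W^{1,1}(\R^n)$, and $P_\sigma(\chi_E)=\int_{\partial^*E}\sigma(\mathbf n_E)\,d\Ha$ if $E$ has finite perimeter and normal $\mathbf n_E$.

Our main result is the following.

\begin{theorem}\label{thm_main}
Let $S_j$ be any sequence of L\'evy symbols and let $\lambda_j\to+\infty$. The following are equivalent:
\begin{itemize}
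\item[(i)] $\F_j$ $\Gamma$-converges in $X$ to a nontrivial functional;
\item[(ii)] $S_j$ converges in the sense of distributions, and $m(S_j^\sharp,\lambda_j;e)$ has a finite limit for every $e\in\R^n$.
\end{itemize}
In this case $S:=\lim_jS_j$ is a L\'evy symbol with data $(\kappa,0,\mu)$, where $\int\min\{1,|h|\}\,d\mu<+\infty$, the function
\begin{equation}\label{sigma}
\sigma(e):=\lim_{j\to\infty}m(S_j^\sharp,\lambda_j;e)-m(S^\sharp,\infty;e)
\end{equation}
is a seminorm, and the $\Gamma$-limit is
\begin{equation}\label{F}
\F(\chi_E)=P_\sigma(\chi_E)+\E_S(\chi_E).
\end{equation}
Recovery sequences can be chosen with compact support.
\end{theorem}

Every sequence of functionals on $X$ has a $\Gamma$-convergent subsequence~\cite[Theorem~8.5]{DM}. Hence the theorem describes all the nontrivial limits of~\eqref{Fj}. By~\eqref{sigma}, the surface tension is the part of the cost of a flat interface that the limit symbol does not see. In the appendix we show that the representation~\eqref{F} fails if one drops either the translation invariance or the L\'evy structure of the interaction.

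The closest earlier results concern specific families of interactions. After the local case~\cite{MM}, Alberti and Bellettini~\cite{AB1,AB2} treated the rescalings of a fixed integrable kernel, and Caldwell~\cite{Cal} allowed singular kernels. Fractional seminorms were studied by Alberti, Bouchitt\'e and Seppecher~\cite{ABS} and by Savin and Valdinoci~\cite{SV}, and exponents $s_\e\to1/2$ by Picerni~\cite{Pi} in dimension one. These works deal with bounded domains, whereas we stay in $\R^n$, as in~\cite{MV}. Arbitrary sequences of kernels have been considered for energies without a potential, where no transition layer has to be optimized: see~\cite{Po}, and the sharp conditions in~\cite{DDP,GS}. For functions with finitely many values, Alicandro, Fusco and Leone~\cite{AFL} prove an integral representation when the kernels concentrate at the origin, and give examples of limits with both a local and a nonlocal term.
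\medskip

For water waves the symbols are radial, so that only one direction $e$ has to be checked in~(ii). In this case we can list the limits exactly, and we can also settle the question of compactness, which is not addressed in~\cite{MV}.

\begin{theorem}\label{thm_seas}
Fix any sequence $\lambda_j\to+\infty$.
\begin{itemize}
\item[(a)] As $(d_j,\rho_j)$ ranges over all sequences of seas, the nontrivial $\Gamma$-limits of~\eqref{Fj} with $S_j=S_{\rho_j}$ are precisely the functionals
\begin{equation}\label{Fsea}
c\Per(E)+\frac1{(2\pi)^n}\int_{\R^n}\psi(|\xi|^2)\,|\widehat{\chi_E}|^2\,d\xi,
\qquad\psi(\tau)=\int_{[0,+\infty)}\frac{\tau}{\tau+t}\,d\alpha(t),
\end{equation}
where $c\geq0$ and $\alpha$ is a nonnegative measure with $\int(1+t)^{-1/2}\,d\alpha<+\infty$. The first term is absent if $c=0$.
\item[(b)] Suppose that such a sequence $\F_j$ $\Gamma$-converges to~\eqref{Fsea}. Then all sequences $u_j\in X$ with $\sup_j\F_j(u_j)<+\infty$ are relatively compact in $L^1_{\rm loc}(\R^n)$ if and only if $c>0$ or $\alpha$ has infinite mass.
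\end{itemize}
\end{theorem}

For a fixed sea only one of the two terms survives. To say which one, we define
\[
M(y):=\int_0^y\rho,\qquad R(y):=\int_0^y\frac1\rho,\qquad
D(\rho):=\int_0^d\frac{\rho(y)}{\sqrt{M(y)R(y)}}\,dy,
\]
and $m_\rho(\lambda):=m(S_\rho,\lambda;e_1)$, where $e_1,\dots,e_n$ is the standard basis.

\begin{theorem}\label{thm_fixed}
Let $(d,\rho)$ be a sea and $\mathcal J_\lambda(u):=\E_\rho(u)+\lambda\int_{\R^n}W(u)\,dx$. As $\lambda\to+\infty$:
\begin{itemize}
\item[(i)] if $D(\rho)<+\infty$, then $\mathcal J_\lambda$ $\Gamma$-converges to the nontrivial functional $\E_\rho(\chi_E)$;
\item[(ii)] if $D(\rho)=+\infty$, then $\mathcal J_\lambda/m_\rho(\lambda)$ $\Gamma$-converges to $\Per(E)$.
\end{itemize}
In both cases, sequences with bounded energy are relatively compact in $L^1_{\rm loc}(\R^n)$. Moreover, $m_\rho(\lambda)$ is comparable to $\int_0^\infty\min\{\psi_\rho(k^2),\lambda\}\,k^{-2}\,dk$, with constants depending only on $W$.
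\end{theorem}

One always has $M(y)R(y)\geq y^2$. If also $M(y)R(y)\leq Cy^2$, as for Muckenhoupt $A_2$ weights, the limit is nonlocal exactly under the Dini condition
\[
\int_0^d\frac{\rho(y)}y\,dy<+\infty .
\]
For $\rho=y^a$ this means $a>0$, and we recover~\cite[Theorem~1.3]{MV}, now for merely continuous potentials; see Remark~\ref{rem_MV}. The true threshold is finer than any power: for $\rho=(1+|\log y|)^{-b}$ on $(0,1)$, the limit is nonlocal if and only if $b>1$. The shape of the bottom plays no role in this alternative, as shown in Remark~\ref{rem_bottom}.
\medskip

It is proved in~\cite{MV} that, on intervals of the real line, the nonlocal limit interpolates between the fractional and the classical perimeter. The case of higher dimensions is left there as a question. We answer it for all sets, by an argument in the spirit of D\'avila~\cite{Da}.

\begin{proposition}\label{prop_interp}
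Let $n\geq1$ and let $E\subset\R^n$ have finite measure. If $D(\rho)<+\infty$, then $m_\rho(\infty)\in(0,+\infty)$ and
\[
\lim_{r\to+\infty}r^{1-n}\E_\rho(\chi_{rE})=m_\rho(\infty)\Per(E).
\]
If $d=1$ and $\rho=y^{1-2s}$ with $s\in(0,1/2)$, then also
\[
\lim_{r\to0^+}r^{2s-n}\E_\rho(\chi_{rE})=\frac{2^{1-2s}\,\Gamma(1-s)}{(2\pi)^n\,\Gamma(s)}\int_{\R^n}|\xi|^{2s}|\widehat{\chi_E}|^2\,d\xi,
\]
which is a multiple of the fractional perimeter of $E$. Both limits are taken in $[0,+\infty]$.
\end{proposition}

The main difficulty in Theorem~\ref{thm_main} is the lower bound. The energy may be spread over an unbounded number of length scales, so there is no natural blow-up. We use the observation of Alberti and Bellettini~\cite{AB1} that the one-dimensional problem is convex in the inverse of the profile. A solution of the dual problem then gives a pointwise inequality in $\R^n$, which replaces the inequality $|\nabla u|^2+W(u)\geq2\sqrt{W(u)}\,|\nabla u|$ of~\cite{MM} and yields an estimate that is uniform in the kernel. This is a calibration argument; other nonlocal calibrations appear in~\cite{Ca,Pa,CEF}.

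\subsection*{Structure of the paper}
Section~\ref{sec_symbol} collects the properties of $S_\rho$, and Section~\ref{sec_flat} those of problem~\eqref{m}. In Section~\ref{sec_short} we treat interactions of vanishing range. Theorem~\ref{thm_main} is proved in Section~\ref{sec_general}, and the results on water waves in Section~\ref{sec_seas}. The appendix contains the two counterexamples.

\section{The Fourier symbol for a general density}\label{sec_symbol}

The content of this section belongs to the theory of Krein strings; see~\cite{KM} for the link with Dirichlet to Neumann operators and~\cite{KW} for estimates like~\eqref{kac}, which go back to I.~S.~Kac. We include the short proofs.

\begin{lemma}\label{lem_symbol}
For every sea, $\E_\rho=\E_{S_\rho}$ and
\begin{equation}\label{stieltjes}
\psi_\rho(\tau)=\int_{(0,+\infty)}\frac\tau{\tau+t}\,d\alpha_\rho(t)\leq M(d)\,\tau
\end{equation}
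for a nonnegative measure $\alpha_\rho$. The function $S_\rho$ is an unbounded L\'evy symbol with data $(0,0,\nu)$, where $\nu$ has a radial density. Moreover, $D(\rho)/4\leq\pi\,m_\rho(\infty)\leq2D(\rho)$.
\end{lemma}

\begin{proof}
A competitor $v$ satisfies $\|v(\cdot,y)-u\|_2^2\leq R(d)\int\rho|\nabla v|^2$. So we can apply Plancherel's theorem in $x$ and minimize for each frequency, which gives $\E_\rho=\E_{S_\rho}$.

The space of functions with $\phi(0)=0$ and $\int\rho|\phi'|^2<+\infty$ embeds densely in $L^2(\rho\,dy)$, and compactly by the Arzel\`a--Ascoli theorem. Let $\phi_i$ be an orthonormal basis of eigenfunctions, with eigenvalues $t_i>0$, and write $1=\sum c_i\phi_i$. Taking $\phi=1-\sum b_i\phi_i$ in~\eqref{psi},
\[
\psi_\rho(\tau)=\min_{(b_i)}\sum_i\big(t_ib_i^2+\tau(c_i-b_i)^2\big)=\sum_ic_i^2t_i\,\frac\tau{\tau+t_i}.
\]
Since $\sum c_i^2=M(d)$, this is~\eqref{stieltjes}. Next, $|\xi|^2/(|\xi|^2+t)=\int_0^\infty(1-\exp(-r|\xi|^2))\,t\exp(-rt)\,dr$, and $1-\exp(-r|\xi|^2)$ is the L\'evy symbol whose measure is the heat kernel at time $r$. Hence $S_\rho$ has the stated data.

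For $k>0$, let $y_k$ be the largest $y\in(0,d]$ with $k^2M(y)R(y)\leq1$. We claim that
\begin{equation}\label{kac}
\tfrac14k^2M(y_k)\leq\psi_\rho(k^2)\leq2k^2M(y_k).
\end{equation}
For the upper bound, take $\phi=(1-R/R(y_k))_+$ if $y_k<d$, and $\phi=1$ otherwise. For the lower bound, either $\phi\geq1/2$ in $(0,y_k)$, or $\phi$ reaches $1/2$ there, and then $\int\rho|\phi'|^2\geq1/(4R(y_k))\geq k^2M(y_k)/4$. This proves~\eqref{kac}. For large $k$ we have $k^2M(y_k)=1/R(y_k)\to+\infty$, so $S_\rho$ is unbounded. Finally, $\int_0^\infty M(y_k)\,dk=D(\rho)$ by Fubini's theorem.
\end{proof}

\section{The energy of a flat interface}\label{sec_flat}

In this section all L\'evy symbols are \emph{subquadratic}, meaning that $S(\xi)\leq C|\xi|^2$ for some $C$. Equivalently, $\kappa=0$ and $\int|h|^2\,d\nu<+\infty$. This is the case for $S_\rho$ and for every $S^\sharp$. Given $S$, $\lambda$ and $e$, we write the functional in~\eqref{m} as $G(\gamma)=Q(\gamma)+\lambda\int W(\gamma)$, where, by Plancherel's theorem,
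\[
Q(\gamma)=Q_S(\gamma)=(Ae\cdot e)\,\|\gamma'\|_2^2+\frac12\int\|\Delta_{h\cdot e}\gamma\|_2^2\,d\nu(h)
\]
with the convention $0\cdot\infty=0$. The \emph{width} of a profile is the length of the interval $\{0<\gamma<1\}$. For a profile of width $\ell$,
\begin{equation}\label{width}
(|z|-\ell)_+\leq\|\Delta_z\gamma\|_2^2\leq|z|\qquad\text{for all }z\in\R .
\end{equation}

We first show that values near the wells are negligible, uniformly in $S$ and $\lambda$. For $\delta\in(0,1/4)$ we set $\gamma^\delta:=\min\{\max\{\gamma,\delta\},1-\delta\}$ and
\[
G^\delta(\gamma):=Q(\gamma^\delta)+\lambda\int_{\{\delta<\gamma<1-\delta\}}W(\gamma)\,dx\leq G(\gamma),\qquad m^\delta(S,\lambda;e):=\inf_\gamma G^\delta(\gamma).
\]

\begin{lemma}\label{lem_cut}
There are constants $\eta_\delta$ and $C_\delta$, depending only on $W$ and $\delta$, with $\eta_\delta\to0$ as $\delta\to0$, such that for every profile $\gamma$ there is a profile $\widetilde\gamma$ of width at most $C_\delta G^\delta(\gamma)/\lambda$ with $G(\widetilde\gamma)\leq(1+\eta_\delta)G^\delta(\gamma)$. In particular,
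\begin{equation}\label{mdelta}
m^\delta\leq m\leq(1+\eta_\delta)\,m^\delta .
\end{equation}
\end{lemma}

\begin{proof}
The profile $g:=\min\{(3\gamma-1)_+,1\}$ is a $3$-Lipschitz function of $\gamma^\delta$, and its width is $\ell=|\{1/3<\gamma<2/3\}|$. Hence, with $C$ depending only on $W$,
\begin{equation}\label{g}
Q(g)\leq9Q(\gamma^\delta),\qquad\lambda\ell\leq CG^\delta(\gamma).
\end{equation}
Let $x_-:=\sup\{\gamma\leq\delta\}$ and $x_+:=\inf\{\gamma\geq1-\delta\}$, so that $\lambda(x_+-x_-)\min_{[\delta,1-\delta]}W\leq G^\delta(\gamma)$. Let $g_-$ and $g_+$ be the translates of $g$ whose transitions occur in $[x_--\ell,x_-]$ and $[x_+,x_++\ell]$, and define
\[
\widetilde\gamma:=\gamma^\delta-\delta+\delta g_-+\delta g_+ .
\]
This is a profile of width $x_+-x_-+2\ell$. Since $\sqrt Q$ is subadditive, $Q(\widetilde\gamma)\leq(1+6\delta)^2Q(\gamma^\delta)$. Also $\widetilde\gamma=\gamma$ in $(x_-,x_+)$, while the integral of $W(\widetilde\gamma)$ outside this interval is at most $2\ell\max_{[0,\delta]\cup[1-\delta,1]}W$. The claim follows from~\eqref{g}.
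\end{proof}

Mollifying a profile of finite width does not increase $Q$, and changes the width and the potential energy as little as we wish. So, letting $\delta\to0$ slowly in Lemma~\ref{lem_cut}, we obtain:
\begin{equation}\label{narrow}
\begin{gathered}
\text{if $\lambda_j\to+\infty$ and $m(S_j,\lambda_j;e)$ is bounded, there are smooth profiles}\\
\text{with widths tending to $0$ and energies $m(S_j,\lambda_j;e)+o(1)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_cont}
If $S_i\to S$ pointwise and $S_i(\xi)\leq C|\xi|^2$ with $C$ independent of $i$, then $m(S_i,\lambda;e)\to m(S,\lambda;e)$.
\end{lemma}

\begin{proof}
For a smooth profile of finite width, $Q_{S_i}(\gamma)\to Q_S(\gamma)$ by dominated convergence. Thus $\limsup_im(S_i,\lambda;e)\leq m(S,\lambda;e)$. Conversely, Lemma~\ref{lem_cut} gives profiles $\gamma_i$ with energies at most $(1+\eta_\delta)(m(S_i,\lambda;e)+1/i)$, whose transitions occur in a fixed bounded interval. By Helly's theorem, every subsequence has a further one converging pointwise to a profile, and then $\widehat{\gamma_i'}$ converges pointwise too. We conclude by Fatou's lemma, letting $\delta\to0$ afterwards.
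\end{proof}

\begin{lemma}\label{lem_size}
Let $I:=\int_0^\infty\min\{S(ke),\lambda\}\,k^{-2}\,dk$. Then $I/C\leq m(S,\lambda;e)\leq CI$, with $C$ depending only on $W$.
\end{lemma}

\begin{proof}
Given $\gamma$, let $g$ be as in~\eqref{g} and let $H$ be a step profile with $\|g-H\|_2^2\leq\ell$. Since $|\widehat{H'}|=1$, we have $k^{-2}\leq2k^{-2}|\widehat{g'}|^2+2|\widehat{g-H}|^2$. Hence $I/\pi\leq2Q(g)+2\lambda\ell\leq CG(\gamma)$.

For the upper bound we may assume $I>0$, and we set $K:=\lambda/(8I)$. The set of $k\in(0,K)$ with $S(ke)>\lambda$ has measure at most $K^2I/\lambda=K/8$. So $Z:=\{|k|\leq K:S(ke)\leq\lambda\}$ has measure at least $7K/4$. If $|k|\leq K$, the sets $Z$ and $k-Z$ lie in an interval of length $3K$, and therefore intersect. The function $\sqrt S$ is subadditive, by Minkowski's inequality. We infer that $S(ke)\leq4\lambda$ for $|k|\leq K$, and then that $S(ke)\leq16\lambda k^2/K^2$ for $|k|\geq K$. The piecewise affine profile of width $1/K$ satisfies $|\widehat{\gamma'}(k)|\leq\min\{1,2K/|k|\}$, so its energy is at most $4I+C\lambda/K\leq CI$.
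\end{proof}

We now come to the dual problem. Suppose that $A=0$ and that $\nu$ is finite and has bounded support. Let $T:=\{(t,t'):\delta<t<t'<1-\delta\}$, and let $\Theta$ be the set of Borel functions $\theta:\R^n\times T\to[0,1]$ which are even in the first variable. For $\theta\in\Theta$ we put
\[
b_\theta(h):=\iint_T\theta(h,t,t')\,dt\,dt',\qquad
w_\theta(\tau):=\int\iint_{T\cap\{t<\tau<t'\}}\theta(h,t,t')\,dt\,dt'\,d\nu(h).
\]

\begin{lemma}\label{lem_dual}
Under these assumptions,
\begin{equation}\label{dual}
m^\delta(S,\lambda;e)=\max\Big\{\int|h\cdot e|\,b_\theta(h)\,d\nu(h)\ :\ \theta\in\Theta,\ w_\theta\leq\lambda W\text{ in }[0,1]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J:=(\delta,1-\delta)$. Given a profile, let $v(t):=\inf\{\gamma>t\}$ and let $\beta$ be the measure $dv$ on $J$. It is the image under $\gamma$ of the Lebesgue measure on $\{\gamma\in J\}$, and every finite nonnegative measure on $J$ arises in this way. For a.e.\ $x$ we have $\gamma^\delta(x)=\delta+\int_J\chi_{\{x>v(t)\}}\,dt$. Expanding the square,
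\[
\frac12\|\Delta_z\gamma^\delta\|_2^2=\iint_T\big(|z|-(v(t')-v(t))\big)_+\,dt\,dt'=\iint_T\big(|z|-\beta((t,t'))\big)_+\,dt\,dt'.
\]
Since $r_+=\max_{0\leq\theta\leq1}\theta r$, Fubini's theorem gives $G^\delta(\gamma)=\max_{\theta\in\Theta}L(\beta,\theta)$, where
\[
L(\beta,\theta):=\int|h\cdot e|\,b_\theta\,d\nu+\int_J(\lambda W-w_\theta)\,d\beta .
\]
The function $L$ is affine and continuous in each variable, for the total variation norm in $\beta$ and the weak$^*$ topology of $L^\infty(d\nu\,dt\,dt')$ in $\theta$. Both variables range in convex sets, and $\Theta$ is compact. Under these conditions the minimax theorem~\cite{Si} states that $\inf_\beta\max_\theta L=\max_\theta\inf_\beta L$. The last infimum equals $\int|h\cdot e|\,b_\theta\,d\nu$ if $w_\theta\leq\lambda W$ in $J$, and $-\infty$ otherwise. As $w_\theta=0$ outside $J$, this proves~\eqref{dual}.
\end{proof}

A general subquadratic symbol can be approximated as follows. Write $A=\sum z_i\otimes z_i$ with $z_i\neq0$, denote Dirac masses by $\dirac$, and set
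\begin{equation}\label{approx}
\nu^N:=\nu|_{\{1/N<|h|<N\}}+N^2\sum_i\big(\dirac_{z_i/N}+\dirac_{-z_i/N}\big).
\end{equation}
The symbols with data $(0,0,\nu^N)$ do not exceed $S$ and converge to $S$ pointwise, so Lemma~\ref{lem_cont} applies. The right-hand side of~\eqref{dual} is a seminorm in $e$. In view of~\eqref{mdelta}, it follows that \emph{$m(S,\lambda;\cdot)$ is a seminorm} for every subquadratic $S$.

\section{$\Gamma$-convergence for interactions of vanishing range}\label{sec_short}

The next estimate is the key point of the paper. The use of a mollifier follows the practice for energies without potential, see~\cite{Po}.

\begin{proposition}\label{prop_lower}
Let $S$ have data $(0,A,\nu)$, with $\nu$ concentrated on $B_r$ and $r\leq1$. Let $\omega\in C_c^\infty(\R^n)$ be nonnegative with unit integral, and $\Sigma:=\sum_im(S,\lambda;e_i)$. Then, for every $u\in X$, every set $E$ of finite measure and every $\delta\in(0,1/4)$,
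\[
\E_S(u)+\lambda\int_{\R^n}W(u)\,dx\geq\frac1{1+\eta_\delta}\int_{\R^n}m(S,\lambda;\nabla\omega*\chi_E)\,dx-C\,\Sigma\Big(r|E|+\frac{\|u-\chi_E\|_1}\delta\Big),
\]
where $C$ depends only on $\omega$.
\end{proposition}

\begin{proof}
By~\eqref{approx}, Lemma~\ref{lem_cont} and Fatou's lemma, we may assume that $A=0$ and that $\nu$ is finite. Since $\nu$ is even, the left-hand side is then the integral of
\[
f(x):=\int\big(\Delta_hu(x)\big)_+^2\,d\nu(h)+\lambda W(u(x)).
\]
Fix $z\in\R^n$, let $e:=\nabla\omega*\chi_E(z)$, and let $\theta$ be a maximizer in~\eqref{dual} for this $e$. Let $\nu^+$ be twice the restriction of $\nu$ to $\{h\cdot e>0\}$. The constraint in~\eqref{dual} does not involve the direction, so $\theta$ is also admissible for each $e_i$. By evenness,
\begin{equation}\label{moments}
\int(h\cdot e)\,b_\theta\,d\nu^+=m^\delta(S,\lambda;e),\qquad
\int|h|\,b_\theta\,d\nu^+\leq\sum_i\int|h\cdot e_i|\,b_\theta\,d\nu\leq\Sigma .
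\end{equation}

Consider the nondecreasing functions $\Phi_h(\tau):=\iint_{T\cap\{t'<\tau\}}\theta(h,t,t')\,dt\,dt'$. For all $\tau,\tau'\in[0,1]$,
\[
\Phi_h(\tau')-\Phi_h(\tau)\leq\frac12(\tau'-\tau)_+^2+\iint_{T\cap\{t<\tau<t'\}}\theta(h,t,t')\,dt\,dt'.
\]
Indeed, if $\tau<\tau'$, the pairs with $\tau<t'<\tau'$ either satisfy $t<\tau$, or lie in a triangle of area $(\tau'-\tau)^2/2$. We take $\tau=u(x)$ and $\tau'=u(x+h)$, integrate with respect to $\nu^+$, and use $w_\theta\leq\lambda W$. This gives the pointwise inequality
\begin{equation}\label{calibration}
f(x)\geq\int\big(\Phi_h(u(x+h))-\Phi_h(u(x))\big)\,d\nu^+(h).
\end{equation}

Now $\Phi_h=0$ in $[0,\delta]$ and $\Phi_h=b_\theta(h)$ in $[1-\delta,1]$. Hence
\[
|\Phi_h(u)-b_\theta(h)\chi_E|\leq b_\theta(h)\,|u-\chi_E|/\delta .
\]
Choose $\omega_1\in L^1(\R^n)$, depending only on $\omega$, such that $|\Delta_h\omega|\leq|h|\,\omega_1$ and $|\Delta_h\omega-h\cdot\nabla\omega|\leq|h|^2\omega_1$ for $|h|\leq1$. Let $\mathcal R:=\omega_1*(r\chi_E+|u-\chi_E|/\delta)$. Convolving~\eqref{calibration} with $\omega$ and using~\eqref{moments}, we find
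\[
\begin{split}
\omega*f(z)&\geq\int(\Delta_h\omega)*\Phi_h(u)\,(z)\,d\nu^+(h)\\
&\geq\int b_\theta(h)\big(h\cdot e-|h|\,\mathcal R(z)\big)\,d\nu^+(h)
\geq m^\delta\big(S,\lambda;\nabla\omega*\chi_E(z)\big)-\Sigma\,\mathcal R(z).
\end{split}
\]
The two ends of this chain do not involve $\theta$. We integrate in $z$ and recall~\eqref{mdelta}.
\end{proof}

We turn to the upper bound. A \emph{polyhedron} is a finite union of compact convex polytopes with nonempty interior. The optimal profiles of different faces may live on unrelated scales, and we join them by taking maxima and minima.

\begin{lemma}\label{lem_upper}
Let $S_j$ have data $(0,A_j,\nu_j)$, with $\nu_j$ concentrated on $B_{r_j}$ and $r_j\to0$. Assume that $\lambda_j\to+\infty$ and that $m(S_j,\lambda_j;\cdot)$ converges pointwise to a seminorm $\sigma$. Then, for every polyhedron $E$, there are compactly supported Lipschitz functions $u_j\to\chi_E$ in $X$ with $\sup_j\|\nabla u_j\|_1<+\infty$ and $\F_j(u_j)\to P_\sigma(\chi_E)$.
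\end{lemma}

\begin{proof}
Write $E=\bigcup_lE_l$ with polytopes $E_l=\bigcap_{i\in I_l}H_i$, where $H_i=\{x\cdot p_i\geq c_i\}$ are distinct half-spaces and $|p_i|=1$. Let $\gamma_{ij}$ be the profiles given by~\eqref{narrow} for the direction $p_i$, translated so that their transitions occur in $[-\ell_j,0]$, with $\ell_j\to0$. Define
\[
u_{ij}(x):=\gamma_{ij}(x\cdot p_i-c_i),\qquad u_j:=\max_l\min_{i\in I_l}u_{ij}.
\]
The functions $u_j$ equal $1$ in $E$, vanish outside a fixed ball, and converge pointwise to $\chi_E$. Since $|\nabla u_j|\leq\sum_i|\nabla u_{ij}|$, their gradients are bounded in $L^1$.

Consider the energy density $f_j[u]:=A_j\nabla u\cdot\nabla u+\frac12\int|\Delta_hu|^2\,d\nu_j+\lambda_jW(u)$. The function $f_j[u_{ij}]$ depends only on $x\cdot p_i$ and vanishes at distance larger than $\ell_j+r_j$ from $\partial H_i$. Its integral across this strip tends to $\sigma(p_i)$. Thus
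\begin{equation}\label{flat}
f_j[u_{ij}]\,dx\rightharpoonup\sigma(p_i)\,\Ha|_{\partial H_i}\qquad\text{as Radon measures}.
\end{equation}
We have $|\Delta_hu_j|\leq\max_i|\Delta_hu_{ij}|$, and at a.e.\ point $(u_j,\nabla u_j)=(u_{ij},\nabla u_{ij})$ for some $i$. Hence $f_j[u_j]\leq\sum_if_j[u_{ij}]$. By~\eqref{flat}, any weak limit point $\mathfrak m$ of $f_j[u_j]\,dx$ is concentrated on the points that belong to exactly one of the hyperplanes $\partial H_i$, counted without repetition.

Let $x$ be such a point. In a small ball around $x$ and for large $j$, the functions $u_{ij}$ related to the other hyperplanes are identically $0$ or $1$. Moreover, no $I_l$ contains two opposite half-spaces. Therefore, in this ball, $u_j=0$ if $x\notin E$, and $u_j=1$ if $x$ is interior to $E$. If $x\in\partial E$, all the polytopes $E_l$ containing $x$ coincide near $x$ with the same $H_i$, and $u_j=u_{ij}$ there. Since $r_j\to0$, we deduce from~\eqref{flat} that $\mathfrak m=\sigma(\mathbf n_E)\,\Ha|_{\partial E}$. The densities $f_j[u_j]$ are supported in a fixed ball, so their integrals converge to $P_\sigma(\chi_E)$.
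\end{proof}

\section{$\Gamma$-convergence for general interactions}\label{sec_general}

In this section we prove Theorem~\ref{thm_main}. We begin with two properties of the limit functional.

\begin{lemma}\label{lem_F}
Let $\F$ be as in~\eqref{F}, where $\sigma$ is a seminorm and $S$ has data $(\kappa,0,\mu)$ with $\int\min\{1,|h|\}\,d\mu<+\infty$. Then:
\begin{itemize}
\item[(a)] for every $E$ of finite measure there are polyhedra $E_i$ such that $|E_i\triangle E|\to0$ and $\limsup_i\F(\chi_{E_i})\leq\F(\chi_E)$;
\item[(b)] $\F$ is finite on polyhedra, and it determines $\sigma$ and $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The functional $V(u):=P_\sigma(u)+\kappa\|u\|_1+\frac12\int\|\Delta_hu\|_1\,d\mu$ agrees with $\F$ on characteristic functions. It does not increase under mollification, and it is a continuous seminorm on $W^{1,1}(\R^n)$. So there are compactly supported, continuous, piecewise affine functions $w_i$ with $\|w_i-\chi_E\|_1\leq i^{-2}$ and $V(w_i)\leq\F(\chi_E)+1/i$. By the coarea and layer cake formulas, $\int_0^1\F(\chi_{\{w_i\geq t\}})\,dt\leq V(w_i)$. For $i\geq3$ we can thus choose $t\in(1/i,1-1/i)$ such that $E_i:=\{w_i\geq t\}$ is a polyhedron and $\F(\chi_{E_i})\leq V(w_i)/(1-2/i)$. Then $|E_i\triangle E|\leq1/i$.

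(b) For a polyhedron $E$, dominated convergence gives
\begin{equation}\label{small}
r^{1-n}\E_S(\chi_{rE})\leq\kappa r|E|+\frac12\int\min\{2r|E|,|h|\Per(E)\}\,d\mu\to0\qquad\text{as }r\to0^+ .
\end{equation}
Hence $\F(\chi_E)$ is finite and $P_\sigma(\chi_E)=\lim_{r\to0^+}r^{1-n}\F(\chi_{rE})$. Using thin boxes, we see that $\F$ determines $\sigma$, and therefore also $\E_S$ on polyhedra. Let $\Omega$ be a cube and $z\in\R^n$. The parallelogram law, applied to the characteristic functions of $\Omega\setminus(\Omega+z)$ and $(\Omega+z)\setminus\Omega$, shows that $\F$ determines
\[
\E_S(\chi_\Omega-\chi_{\Omega+z})=\frac2{(2\pi)^n}\int_{\R^n}S\,|\widehat{\chi_\Omega}|^2\big(1-\cos(z\cdot\xi)\big)\,d\xi .
\]
So it determines the Fourier transform of the even integrable function $S|\widehat{\chi_\Omega}|^2$, and hence $S$.
\end{proof}

From now on, $S_j$ has data $(\kappa_j,A_j,\nu_j)$, and we set
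\[
N_j:=\kappa_j+\operatorname{tr}A_j+\int\min\{1,|h|^2\}\,d\nu_j,\qquad
m_j(e):=m(S_j^\sharp,\lambda_j;e),\qquad\Sigma_j:=\sum_im_j(e_i).
\]
We have $|h|^2\exp(-|h|^2/2)\leq\min\{1,|h|^2\}\leq C_b\int_{B_b}(1-\cos(h\cdot\xi))\,d\xi$ for every $b>0$. Thus
\begin{equation}\label{N}
S_j^\sharp(\xi)\leq N_j|\xi|^2,\qquad N_j\leq C_b\int_{B_b}S_j\,d\xi .
\end{equation}

\begin{proposition}\label{prop_sub}
If $N_j$ and $\Sigma_j$ are bounded and $\lambda_j\to+\infty$, then a subsequence satisfies \textup{(i)}, \textup{(ii)} and all the other conclusions of Theorem~\ref{thm_main}.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We separate short and long interactions. Let $Y:=\R^n\cup\{\infty\}$ be the one-point compactification. Along a subsequence, the measures $\kappa_j\dirac_\infty+\min\{1,|h|^2\}\nu_j$ converge weakly on $Y$. We write the restriction of the limit to $Y\setminus\{0\}$ as $\kappa\dirac_\infty+\min\{1,|h|^2\}\mu$, and we let $S$ be the symbol with data $(\kappa,0,\mu)$. By~\eqref{narrow} and~\eqref{width}, for every $\ell>0$,
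\[
\frac12\int(|h\cdot e_i|-\ell)_+\exp(-|h|^2/2)\,d\mu\leq\sup_j\Sigma_j .
\]
Hence $\int\min\{1,|h|\}\,d\mu<+\infty$. By a diagonal argument over the radii $r$ with $\mu(\partial B_r)=0$, there are $r_j\to0$ such that, weakly on $Y$,
\begin{equation}\label{Lambda}
\Lambda_j:=\kappa_j\dirac_\infty+\min\{1,|h|\}\,\nu_j|_{\{|h|\geq r_j\}}\ \rightharpoonup\ \Lambda:=\kappa\dirac_\infty+\min\{1,|h|\}\,\mu .
\end{equation}
Since $\Lambda(\{0\})=0$, this convergence can be tested with any bounded continuous function on $Y\setminus\{0\}$.

Let $S_j'$ be the symbol with data $(0,A_j,\nu_j|_{B_{r_j}})$, and let $S_j'':=S_j-S_j'$. Then
\begin{equation}\label{compare}
\exp(-r_j^2/2)\,S_j'\leq(S_j')^\sharp\leq S_j',\qquad S_j^\sharp=(S_j')^\sharp+(S_j'')^\sharp .
\end{equation}
In particular the seminorms $m(S_j',\lambda_j;\cdot)$ are bounded. Along a further subsequence, they converge to a seminorm $\sigma$.

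\textbf{Step 2.} We prove~(ii) and~\eqref{sigma}. If $\gamma_j$ are any profiles with widths tending to $0$, then~\eqref{width} and~\eqref{Lambda} give
\[
Q_{(S_j'')^\sharp}(\gamma_j)\to\frac12\int|h\cdot e|\exp(-|h|^2/2)\,d\mu=m(S^\sharp,\infty;e).
\]
We apply this to the profiles given by~\eqref{narrow} for $S_j^\sharp$, and to those for $S_j'$. By~\eqref{compare}, we obtain the two inequalities in $\lim_jm_j(e)=\sigma(e)+m(S^\sharp,\infty;e)$.

Next, the quadratic forms $q_j(\xi):=A_j\xi\cdot\xi+\int_{B_{r_j}}(h\cdot\xi)^2\,d\nu_j$ are bounded. They satisfy $S_j'\leq q_j$ everywhere, and $S_j'\geq q_j/4$ in $B_{1/r_j}$. For fixed $K$ and large $j$, Lemma~\ref{lem_size} yields
\[
\frac K4\,q_j(e_i)\leq\int_0^K\frac{\min\{S_j'(ke_i),\lambda_j\}}{k^2}\,dk\leq C\,m(S_j',\lambda_j;e_i).
\]
Since $K$ is arbitrary, we conclude that
\begin{equation}\label{q}
S_j'(\xi)\leq o(1)\,|\xi|^2\qquad\text{uniformly in }\xi .
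\end{equation}
For $\varphi\in C_c^\infty(\R^n)$, the function $h\mapsto\int\varphi(\xi)(1-\cos(h\cdot\xi))\,d\xi/\min\{1,|h|\}$ extends continuously to $Y$, with value $\int\varphi$ at $\infty$. So $S_j''\to S$ in distributions by~\eqref{Lambda}, and $S_j\to S$ by~\eqref{q}.

\textbf{Step 3.} We prove the liminf inequality. Let $u_j\to u$ in $X$, with $\liminf_j\F_j(u_j)<+\infty$. By Fatou's lemma $\int W(u)=0$, that is, $u=\chi_E$. Proposition~\ref{prop_lower} and Fatou's lemma give
\[
\liminf_{j\to\infty}\Big(\E_{S_j'}(u_j)+\lambda_j\int_{\R^n}W(u_j)\,dx\Big)\geq\frac{P_\sigma(\omega*\chi_E)}{1+\eta_\delta}.
\]
We let $\delta\to0$ and let $\omega$ concentrate at the origin. Since $P_\sigma$ is lower semicontinuous, the left-hand side is at least $P_\sigma(\chi_E)$.

The remaining energy is $\E_{S_j''}(u_j)=\int_Yg_j\,d\Lambda_j$, where
\[
g_j(h):=\frac{\|\Delta_hu_j\|_2^2}{2\min\{1,|h|\}},\qquad g_j(\infty):=\|u_j\|_2^2 .
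\]
These functions are continuous on $Y\setminus\{0\}$. Since $u_j\to\chi_E$ in $L^2$, they converge to the analogous function for $\chi_E$, uniformly outside each neighborhood of $0$. By~\eqref{Lambda},
\begin{equation}\label{far}
\liminf_{j\to\infty}\E_{S_j''}(u_j)\geq\E_S(\chi_E),\quad\text{and}\quad\E_{S_j''}(u_j)\to\E_S(\chi_E)\ \text{ if }\sup_j\|g_j\|_\infty<+\infty .
\end{equation}
Adding the two bounds, we get $\liminf_j\F_j(u_j)\geq\F(\chi_E)$.

\textbf{Step 4.} We prove the limsup inequality. For a polyhedron $E$, let $u_j$ be given by Lemma~\ref{lem_upper} applied to $S_j'$. Then $\|\Delta_hu_j\|_2^2\leq\|\Delta_hu_j\|_1\leq C\min\{1,|h|\}$, so $\F_j(u_j)\to\F(\chi_E)$ by~\eqref{far}. General sets are reached by Lemma~\ref{lem_F}(a) and a diagonal argument. The limit is nontrivial by Lemma~\ref{lem_F}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Assume~(ii). Then $\Sigma_j$ is bounded, and so is $N_j$ by~\eqref{N}. By Proposition~\ref{prop_sub}, every subsequence has a further one that $\Gamma$-converges to~\eqref{F}. The pair $(\sigma,S)$ is determined by the limits in~(ii), so the whole sequence $\Gamma$-converges~\cite[Proposition~8.3]{DM}. The same argument applies if we redefine $\F_j$ to be $+\infty$ on functions without compact support, which gives the last assertion of the theorem.

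Assume~(i). There are $u_j\to u\neq0$ with $\limsup_j\F_j(u_j)<+\infty$. Since $\widehat{u_j}\to\widehat u$ uniformly and $\widehat u(0)>0$, the integrals $\int_{B_b}S_j$ are bounded for some $b>0$. By~\eqref{N}, $N_j$ is bounded, and then $\Sigma_j\leq C\sqrt{\lambda_j}$ by Lemma~\ref{lem_size}.

Suppose that $\Sigma_j\to+\infty$ along a subsequence. Since $\lambda_j/\Sigma_j\to+\infty$, Proposition~\ref{prop_sub} applies to $\F_j/\Sigma_j$. The limit symbol is zero, so by~\eqref{sigma} the limit seminorm satisfies $\sum_i\sigma(e_i)=1$. As $\F_j(u_j)/\Sigma_j\to0$, we get $P_\sigma(u)=0$. Choose $p\neq0$ with $|p\cdot e|\leq\sigma(e)$ for all $e$. Then $p\cdot\nabla u=0$ in distributions, which is impossible for a nonzero integrable function.

Hence $\Sigma_j$ is bounded, and Proposition~\ref{prop_sub} applies to every subsequence of $\F_j$. By~(i) and Lemma~\ref{lem_F}(b), the resulting pair $(\sigma,S)$ is always the same. Therefore the whole sequences $S_j$ and $m_j(e)$ converge, which is~(ii).
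\end{proof}

\section{$\Gamma$-convergence for Dirichlet to Neumann energies}\label{sec_seas}

We now prove the results on water waves. We will use that a L\'evy symbol has $A=0$ and $\int\min\{1,|h|\}\,d\nu<+\infty$ if and only if $\int_1^\infty S(ke_i)k^{-2}\,dk<+\infty$ for all $i$. This holds because $\int_1^\infty(1-\cos kz)k^{-2}\,dk$ is comparable to $\min\{1,|z|\}$.

\begin{proof}[Proof of Theorem~\ref{thm_seas}]
\textbf{Step 1.} We show that every nontrivial limit has the form~\eqref{Fsea}. By symmetry, $\sigma(e)=c|e|$ in Theorem~\ref{thm_main}. The functions $\psi_j:=\psi_{\rho_j}$ are monotone and $S_j$ converges in distributions, so $\psi_j(1)=\int(1+t)^{-1}d\alpha_{\rho_j}$ is bounded. Along a subsequence, the measures $(1+t)^{-1}\alpha_{\rho_j}$ converge weakly on $[0,+\infty]$. Then, for some $b\geq0$ and some measure $\alpha$,
\[
\psi_j(\tau)\to\psi(\tau):=b\tau+\int_{[0,+\infty)}\frac\tau{\tau+t}\,d\alpha(t)\qquad\text{for all }\tau>0 .
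\]
Thus $S(\xi)=\psi(|\xi|^2)$ for $\xi\neq0$. Since $\int_1^\infty(k^2+t)^{-1}dk$ is comparable to $(1+t)^{-1/2}$, the condition on the data of $S$ in Theorem~\ref{thm_main} is equivalent to $b=0$ and $\int(1+t)^{-1/2}d\alpha<+\infty$.

\textbf{Step 2.} We show that every functional~\eqref{Fsea} occurs. Let $\mathcal C$ be the closure of the set of all $\psi_\rho$ under locally uniform convergence in $(0,+\infty)$. Clearly $0\in\mathcal C$. Placing a layer of thickness $\e$ and constant density $\rho_0$ on top of a sea, and solving the equation in this layer, we see that $\psi_\rho(k^2)$ is changed into
\[
\frac{\psi_\rho(k^2)+\rho_0k\tanh(k\e)}{1+\psi_\rho(k^2)\tanh(k\e)/(\rho_0k)} .
\]
Given $b>0$, we choose $\rho_0=b/\e$ or $\rho_0=\e/b$ and let $\e\to0$. It follows that $\mathcal C$ is stable under the maps $\varphi\mapsto\varphi+b\tau$ and $\varphi\mapsto\varphi/(1+b\varphi)$.

We now follow the continued fraction algorithm of Stieltjes. Let $\varphi=\sum_{i=1}^Nc_i\tau/(\tau+t_i)$, with $c_i>0$ and distinct $t_i>0$, and let $b:=1/\sum c_i$. The function $1-b\varphi=b\sum c_it_i/(\tau+t_i)$ has $N-1$ simple negative zeros, at which its derivative is negative. So $\varphi_1:=\varphi/(1-b\varphi)$ has $N-1$ poles with negative residues, grows linearly, and vanishes at $0$. It is therefore a positive multiple of $\tau$ plus a sum of the same type as $\varphi$ with $N-1$ terms. Since $\varphi=\varphi_1/(1+b\varphi_1)$, induction gives $\varphi\in\mathcal C$. Approximating $\alpha$ by finite sums of atoms, we get $\psi+b\tau\in\mathcal C$ for every $\psi$ as in~\eqref{Fsea} and every $b\geq0$.

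Let $S(\xi):=\psi(|\xi|^2)$, extended continuously to $\xi=0$, and $\widetilde S_j:=S+b_j|\xi|^2$, where $b_j\to0$ is defined by
\[
m(b_j|\xi|^2,\lambda_j;e_1)=2\sqrt{b_j\lambda_j}\int_0^1\sqrt{W(t)}\,dt=c .
\]
By~\eqref{narrow} and~\eqref{width}, $m(\widetilde S_j^\sharp,\lambda_j;e_1)\to c+m(S^\sharp,\infty;e_1)$. For fixed $j$, there is a sequence of symbols $S_\rho$ converging to $\widetilde S_j$ away from the origin. By concavity of $\psi_\rho$, they are bounded by $C(1+|\xi|^2)$. In view of~\eqref{sharp} and~\eqref{N}, Lemma~\ref{lem_cont} applies to the symbols $S_\rho^\sharp$. So we can choose $\rho_j$ with
\[
\|S_{\rho_j}-\widetilde S_j\|_{L^1(B_j)}+\big|m(S_{\rho_j}^\sharp,\lambda_j;e_1)-m(\widetilde S_j^\sharp,\lambda_j;e_1)\big|\leq1/j .
\]
By Theorem~\ref{thm_main}, these seas produce the limit~\eqref{Fsea}. This proves~(a).

\textbf{Step 3.} We prove the sufficiency in~(b). Note that $\alpha$ has infinite mass exactly when $\psi$ is unbounded. It is enough to find a convergent subsequence of any given subsequence, so we may use Step~1 and the proof of Proposition~\ref{prop_sub}. Let $\chi_j:=\chi_{\{u_j>1/2\}}$ and $w_j:=\min\{(3u_j-1)_+,1\}$. The energy bound gives $u_j-\chi_j\to0$ in $L^1_{\rm loc}$, and $\E_{S_j}(w_j)+\lambda_j\|w_j-\chi_j\|_2^2\leq C$. Hence, with $\varphi_j:=\min\{\psi_j,\lambda_j\}$,
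\begin{equation}\label{chi}
\int_{\R^n}\varphi_j(|\xi|^2)\,|\widehat{\chi_j}|^2\,d\xi\leq C .
\end{equation}
The function $\varphi_j$ is continuous, concave, nondecreasing and bounded, and $\varphi_j(0)=0$. Thus $\varphi_j(\tau)=\int_0^\infty\min\{r^2\tau,1\}\,d\beta_j(r)$ for a nonnegative measure $\beta_j$.

Let $|z|\leq1/K$ and $r>0$. We divide $z$ into $\lceil1/(rK)\rceil$ equal steps $h$, so that $|h|\leq r$. Since $\|\Delta_h\chi_j\|_1=\|\Delta_h\chi_j\|_2^2$, Plancherel's theorem gives
\[
\min\{1,rK\}\,\|\Delta_z\chi_j\|_1\leq C\int_{\R^n}\min\{r^2|\xi|^2,1\}\,|\widehat{\chi_j}|^2\,d\xi .
\]
Also $K\int_K^\infty\min\{r^2k^2,1\}k^{-2}\,dk\leq2\min\{1,rK\}$. Integrating in $d\beta_j(r)$ and using~\eqref{chi},
\begin{equation}\label{transl}
\|\Delta_z\chi_j\|_1\,I_j(K)\leq C,\qquad\text{where}\quad I_j(K):=K\int_K^\infty\frac{\varphi_j(k^2)}{k^2}\,dk .
\end{equation}
By monotonicity, $\liminf_jI_j(K)\geq\psi(K^2)$. On the other hand, $S_j\geq S_j'$ and $m(S_j',\lambda_j;e_1)\to c$, so Lemma~\ref{lem_size} and~\eqref{q} give $\liminf_jI_j(K)\geq cK/C$. If $c>0$ or $\psi$ is unbounded, we deduce from~\eqref{transl} that
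\[
\lim_{K\to\infty}\limsup_{j\to\infty}\sup_{|z|\leq1/K}\|\Delta_z\chi_j\|_1=0 .
\]
Compactness follows from the Kolmogorov--Riesz theorem.

\textbf{Step 4.} If $c=0$ and $\psi$ is bounded, then $\F(\chi_E)\leq C|E|$. Take subsets $E_i$ of the unit cube with $|E_i\triangle E_l|=1/2$ for $i\neq l$. Using recovery sequences, we find increasing indices $j_i$ and functions $u_{j_i}$ with $\|u_{j_i}-\chi_{E_i}\|_1\leq1/8$ and $\F_{j_i}(u_{j_i})\leq C+1$. Setting $u_j:=0$ for the other indices, we obtain a sequence with bounded energy which is not relatively compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fixed}]
Let $\lambda_j\to+\infty$. If $D(\rho)<+\infty$, then $m(S_\rho^\sharp,\infty;e)\leq m_\rho(\infty)|e|<+\infty$ by Lemma~\ref{lem_symbol}. By~\eqref{narrow} and~\eqref{width}, $m(S_\rho^\sharp,\lambda_j;e)\to m(S_\rho^\sharp,\infty;e)$. So Theorem~\ref{thm_main} applies with $S=S_\rho$ and $\sigma=0$.

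If $D(\rho)=+\infty$, Lemmata~\ref{lem_symbol} and~\ref{lem_size} give $m_\rho(\lambda)\to+\infty$ and $m_\rho(\lambda)\leq C\sqrt\lambda$. Hence $S_\rho/m_\rho(\lambda_j)\to0$ and $\lambda_j/m_\rho(\lambda_j)\to+\infty$. Moreover, by~\eqref{width},
\[
0\leq m_\rho(\lambda)-m(S_\rho^\sharp,\lambda;e_1)\leq\frac12\int|h|\big(1-\exp(-|h|^2/2)\big)\,d\nu\leq\int|h|^2\,d\nu<+\infty .
\]
So Theorem~\ref{thm_main} applies to $\mathcal J_{\lambda_j}/m_\rho(\lambda_j)$ with $S=0$ and $\sigma(e)=|e|$. Compactness follows from Theorem~\ref{thm_seas}(b), since $S_\rho$ is unbounded in the first case and $c=1$ in the second. The estimate of $m_\rho$ is Lemma~\ref{lem_size}.
\end{proof}

\begin{remark}\label{rem_MV}
Let $d=1$ and $\rho=y^{1-2s}$. The energy of~\cite{MV} is $\mathcal J_\lambda/\lambda$ with $\lambda=(2\pi)^{-n}\e^{-2s}$, restricted to compactly supported functions. It is divided there by $\e^{2s}$, $\e|\log\e|$ or $\e$, according to whether $s<1/2$, $s=1/2$ or $s>1/2$. The first case is Theorem~\ref{thm_fixed}(i). Let us check that the other two agree with Theorem~\ref{thm_fixed}(ii).

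For $s>1/2$, by scaling, $\lambda^{\frac1{2s}-1}m_\rho(\lambda)=m(S^{\lambda},1;e_1)$, where $S^\lambda(\xi):=\lambda^{-1}S_\rho(\lambda^{\frac1{2s}}\xi)$ is the symbol of the same density at depth $\lambda^{\frac1{2s}}$. This symbol increases with $\lambda$ and is at most $C|\xi|^{2s}$ by~\eqref{kac}. By Lemma~\ref{lem_size}, $\lambda^{\frac1{2s}-1}m_\rho(\lambda)$ has a finite positive limit.

For $s=1/2$ we have $S_\rho=|\xi|\tanh|\xi|$. The piecewise affine profile of width $1/\lambda$ gives $m_\rho(\lambda)\leq\pi^{-1}\log\lambda+C$. Lemma~\ref{lem_cut} then provides a profile of width at most $\ell:=C_\delta'\lambda^{-1}\log\lambda$ and energy at most $(1+\eta_\delta)(m_\rho(\lambda)+1)$. Since $|\widehat{\gamma'}(k)|^2\geq1-k^2\ell^2$, this energy is at least $\pi^{-1}|\log\ell|-C$. Therefore $m_\rho(\lambda)/\log\lambda\to1/\pi$.
\end{remark}

\begin{remark}\label{rem_bottom}
Suppose that the fluid continues below the level $y=d$, with an arbitrary bottom and an arbitrary density there, and let $\widetilde\E(u)$ be the infimum of its energy. The minimizer $\phi$ in~\eqref{psi} is nonnegative and nonincreasing. The function $\phi-\phi(d)R/R(d)$ lies between $0$ and $\phi$, vanishes at $d$, and has energy at most $\psi_\rho(\tau)+1/R(d)$. Extending it by zero, we get
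\[
\E_\rho(u)\leq\widetilde\E(u)\leq\E_\rho(u)+\|u\|_2^2/R(d).
\]
So $\widetilde\E$ differs from $\E_\rho$ by a bounded quadratic form on $L^2$, which is continuous on $X$. Hence Theorem~\ref{thm_fixed} holds with $\widetilde\E$ in place of $\E_\rho$, with the same $D(\rho)$ and $m_\rho$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop_interp}]
By Lemma~\ref{lem_symbol}, $m_\rho(\infty)=\frac12\int|h\cdot e_1|\,d\nu\in(0,+\infty)$ and
\[
r^{1-n}\E_\rho(\chi_{rE})=\frac12\int r\,\|\Delta_{h/r}\chi_E\|_1\,d\nu(h).
\]
Let $V(h)\in[0,+\infty]$ be the total variation of $h\cdot\nabla\chi_E$. The integrand is at most $V(h)$ and tends to $V(h)$ as $r\to+\infty$. By Fatou's lemma, the limit is $\frac12\int V\,d\nu$. If $\Per(E)<+\infty$, then $V(h)=\int_{\partial^*E}|h\cdot\mathbf n_E|\,d\Ha$, and the first formula follows since $\nu$ is radial. Otherwise $V=+\infty$ outside a proper subspace, and the limit is $+\infty$.

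For the second formula, we write
\[
r^{2s-n}\E_\rho(\chi_{rE})=\frac1{(2\pi)^n}\int_{\R^n}r^{2s}S_\rho(\xi/r)\,|\widehat{\chi_E}|^2\,d\xi .
\]
The function $r^{2s}S_\rho(\xi/r)$ is the symbol at depth $1/r$, so it increases as $r$ decreases to $0$. Its limit is $2^{1-2s}\Gamma(1-s)\Gamma(s)^{-1}|\xi|^{2s}$, by~\cite[Theorem~1.1 and Lemma~4.1]{MV}. We conclude by monotone convergence.
\end{proof}

\appendix
\section{Two counterexamples}

We show here that neither of the structural assumptions of Theorem~\ref{thm_main} can be removed. The first example has nonnegative pair interactions, but is not translation invariant.

\begin{example}
Let $\Omega$ be the unit cube, let $U_j$ be a ball of volume $\lambda_j^{-1/2}$ disjoint from $\Omega$, and
\[
\F_j(u):=\frac1{|U_j|}\int_{U_j}\int_\Omega|u(x)-u(x')|^2\,dx\,dx'+\lambda_j\int_{\R^n}W(u)\,dx .
\]
The $\Gamma$-limit is $\F(\chi_E)=\min\{|\Omega\cap E|,|\Omega\setminus E|\}$. Indeed, if the energies of $u_j\to\chi_E$ are bounded, the average of $W(u_j)$ on $U_j$ tends to $0$. So $u_j(x')$ is close to $0$ or $1$ outside a vanishing fraction of $U_j$, and the inner integral is then close to $|\Omega\cap E|$ or $|\Omega\setminus E|$. For the upper bound, it suffices to redefine $\chi_E$ as $0$ or $1$ on $U_j$.

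Take three boxes $E_i\subset\Omega$ of volume $1/4$ at positive distance from each other. Any sum of a surface integral and a quadratic form, even depending on the position, satisfies
\[
\F(\chi_{E_1\cup E_2\cup E_3})+\sum_i\F(\chi_{E_i})=\sum_{i<l}\F(\chi_{E_i\cup E_l}).
\]
Here the left-hand side is $1$ and the right-hand side is $3/2$.
\end{example}

In the second example the symbols are even and nonnegative, but not of L\'evy type.

\begin{example}
Let $n=1$ and $S_j(\xi):=2\lambda_j^{-1}\xi^2(1-\cos\xi)$, so that
\[
\F_j(u)=\frac1{\lambda_j}\int_\R|(\Delta_1u)'|^2\,dx+\lambda_j\int_\R W(u)\,dx .
\]
Let $\F$ be the $\Gamma$-limit of any subsequence. If $u_j\to\chi_{(0,r)}$ with $r<1/2$ and the energies are finite, then for large $j$ the continuous function $|\Delta_1u_j|$ crosses the range $[1/3,2/3]$ on some interval, of length $\ell$. On this interval $W(u_j(x))+W(u_j(x+1))\geq c_0:=\min_{[1/6,5/6]}W$. Hence $\F_j(u_j)\geq1/(9\lambda_j\ell)+c_0\lambda_j\ell/2$, and $\F(\chi_{(0,r)})$ is bounded below by a positive constant independent of $r$.

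On the other hand, let $E_N:=\bigcup_{i=1}^N(i,i+1/2)$. Replacing each jump by an affine transition of width $\ell$ gives an energy at most $4/(\lambda_j\ell)+CN\lambda_j\ell$. With $\ell=1/(\lambda_j\sqrt N)$ we get $\F(\chi_{E_N})\leq C\sqrt N$. If $\F$ were as in Theorem~\ref{thm_main}, the first bound and~\eqref{small} would force $\sigma\neq0$, while the second would force $\sigma=0$.
\end{example}

\end{document}
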